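\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathptmx}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\sect}[1]{\vskip20pt\refstepcounter{section}%
\centerline{\bf \S\; \thesection\ \ #1}\nobreak\vskip14pt}
\newcommand{\subs}[2]{\bigskip\noindent{\bf - #1 - #2}\par\nobreak\medskip}
\def\dem{\noindent{\sc Proof.~}}
\def\findem{\hfill$\square$\par\medskip}
\def\g{{\mathfrak g}}
\def\dd{{\mathfrak d}}
\def\m{{\mathfrak m}}
\def\KM{{\mathbb K}}
\def\RM{{\mathbb R}}
\def\CM{{\mathbb C}}
\def\ho{\widehat\otimes}
\def\bo{\bar\otimes}
\def\hs{\widehat\sigma}
\def\tp{\widetilde\varphi}
\def\dif{{\rm d}}
\def\Id{{\rm id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
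\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Quantum duality for quasi-Hopf algebras\\ and integration of Lie quasi-bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that quasi-Hopf quantized universal enveloping algebras and quasi-Hopf quantized formal series algebras form equivalent $2$-categories. In particular, the admissible form of Enriquez and Halbout is unique up to admissible twists and inner automorphisms. We classify the associated Poisson algebras. We construct geometrically an analytic germ of Poisson-Lie quasi-group for each finite dimensional real or complex Lie quasi-bialgebra, and show that it is unique up to analytic isomorphism and twist. We prove that a global quasi-group does not always exist.
\end{abstract}

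\setcounter{section}{-1}
\sect{Introduction}

In \cite{EH2}, Enriquez and Halbout proved that a quasi-Hopf quantized universal enveloping (QHQUE) algebra $U$ can always be twisted into an {\it admissible} one. An admissible algebra contains a quantized formal series (QFS) algebra $U'$, and $U'/\hbar U'$ is a {\it Drinfeld algebra}. This is the formal version of what Drinfeld called a Poisson-Lie quasi-group: a Poisson manifold with a Poisson product, which is associative up to a Poisson automorphism subject to the pentagon identity.

Their theorem is an existence statement, and it leaves three questions open. First, two admissible twists of $U$ may have different QFS algebras, and the relation between them was not determined. Second, the Drinfeld algebras lifting a given Lie quasi-bialgebra were studied only for vanishing cobracket. Third, no geometric construction of the quasi-groups, comparable to the construction of braidings in \cite{WX}, was found. In this paper, we answer these questions.

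We prove that the admissibility theorem extends from algebras to morphisms and to gauge transformations. This gives an equivalence of $2$-categories, which is the quasi-Hopf form of the quantum duality principle of \cite{Dr1,Ga}. We then show that Drinfeld algebras are equivalent to Lie quasi-bialgebras.

On the geometric side, we construct an {\it analytic} quasi-group near the base point of the homogeneous space $D/G$ of any Manin pair. Neither a quantization nor a Drinfeld associator is used. Every analytic germ of quasi-group arises in this way, so these germs are also classified by Lie quasi-bialgebras. One would like to replace the germ by a manifold, as one can for Lie bialgebras. We show that this is impossible in general: a Lie quasi-bialgebra structure on $\mathfrak{su}(2)$ whose double is $\mathfrak{so}(4)$ has no global quasi-group, even a $C^\infty$ one. As for the quasi-groups constructed in \cite{EH2}, our associativity constraints are always Hamiltonian.

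Let us compare this with the work done since \cite{EH2}. All Lie quasi-bialgebras were quantized in \cite{EH4} (see also \cite{SS}), so the {\it existence} of formal lifts is known. Particular classes of twists were gauged into admissible ones in \cite{EH1}, \cite[Proposition 5.2]{EH3} and \cite[Proposition 4.2]{HT}, and the classical twist equation was solved for coboundary Lie bialgebras in \cite[Section 1]{EH3}. Sections 2 and 3 extend the cohomological method of these papers to arbitrary quasi-Hopf algebras and morphisms. The local objects classified in \cite{Ba} are quasi-Poisson loops, which obey different axioms. The space $D/G$, its groupoid and its quotient by $G$ are studied in \cite{AK,BC,MT,Sa}. We borrow a central extension of the group of maps into $D$ from \v Severa \cite{Se}, and the use of Moser's method for bisections from Alekseev and Meinrenken \cite{AM}. In Section 6, we use the idea of \cite{EE} that an associator gives rise to a dynamical $r$-matrix.

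\sect{Outline of results}

The base field $\KM$ has characteristic $0$. In Theorems \ref{th:quantum} and \ref{th:formal}, Lie algebras may have any dimension. QHQUE algebras $(U,\Delta,\epsilon,\Phi)$, Lie quasi-bialgebras $(\g,\delta,\varphi)$ and their twists are those of \cite{Dr2}. The map $\Alt$ is antisymmetrization, without a factor $1/n!$. The twist ${}^FU$ of $U$ has structure
$${}^F\Delta=\Ad(F)\circ\Delta,\qquad {}^F\Phi=F^{2,3}F^{1,23}\Phi\,(F^{1,2}F^{12,3})^{-1}.$$
For a planar binary tree $T$ with $n$ leaves, let $\delta^{(T)}$ be the corresponding iterated coproduct followed by $(\Id-\epsilon)^{\otimes n}$. Let $U'$ be the set of $x$ such that $\delta^{(T)}(x)\in\hbar^nU^{\ho n}$ for all $n$ and $T$. An element $Y\in1+\hbar U^{\ho n}$ is {\it admissible} if $\hbar\log Y\in U'^{\bo n}$, and $U$ is admissible if $\Phi$ is. We use the following results of \cite{EH2} (Theorems 1.1--1.3 and \S3c).

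\begin{description}
\item[(E1)] If $U$ is admissible and $U/\hbar U=U(\g)$, then $U'$ is a subalgebra, $[U',U']\subset\hbar U'$ and $\Delta(U')\subset U'^{\bo2}$. There is a linear map $s:\g\to\Ker\epsilon$ with $s(x)=x$ mod $\hbar$ and $\hbar s(x)\in U'$.
\item[(E2)] If $U$ and $F$ are admissible, then ${}^FU$ is admissible and $({}^FU)'=U'$.
\item[(E3)] For any QHQUE algebra $U$, some ${}^FU$ is admissible.
\end{description}

A {\it morphism} $U_1\to U_2$ is a pair $(\psi,F)$, where $F$ is a twist of $U_2$ and $\psi:U_1\to{}^FU_2$ is an algebra morphism preserving $\Delta,\epsilon,\Phi$. The composition is $(\psi',F')(\psi,F)=(\psi'\psi,\psi'^{\otimes2}(F)F')$. The $2$-morphisms are the {\it gauge transformations}
$$u\cdot(\psi,F)=\big(\Ad(u)\circ\psi,\ (u\otimes u)F\Delta(u)^{-1}\big),\qquad u\in1+\hbar\Ker\epsilon\subset U_2 .$$
We call $(\psi,F)$ admissible if $F$ is admissible in $U_2$. Quasi-Hopf QFS algebras, and the functor $A\mapsto A^\vee$ to QHQUE algebras, are defined in \S2c.

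\begin{theorem}\label{th:quantum}
Let $U_1,U_2$ be admissible QHQUE algebras.
\begin{description}
\item[1)] Every morphism $U_1\to U_2$ is gauge equivalent to an admissible one.
\item[2)] If $(\psi,F)$ is admissible, then $\psi(U_1')\subset U_2'$.
\item[3)] Every gauge transformation between admissible morphisms is admissible.
\end{description}
The functor $A\mapsto A^\vee$ is an equivalence from the $2$-category of quasi-Hopf QFS algebras to the $2$-category of all QHQUE algebras, and $(A^\vee)'=A$.
\end{theorem}

\begin{corollary}\label{cor}
Let $U$ be admissible.
\begin{description}
\item[1)] ${}^FU$ is admissible if and only if $F=(u\otimes u)F_0\Delta(u)^{-1}$, where $F_0$ is an admissible twist and $u\in1+\hbar\Ker\epsilon$. In that case $({}^FU)'=uU'u^{-1}$.
\item[2)] Every quasitriangular structure $R\in1+\hbar U^{\ho2}$ is admissible.
\end{description}
\end{corollary}

So the fibres of the surjection $\mathcal Q_{\rm adm}/\mathcal T_{\rm adm}\to\mathcal Q/\mathcal T$ of \cite[\S1]{EH2} are exactly the orbits of the inner automorphisms.

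\medskip

We turn to the classical limit. Let $A\simeq\widehat S(\g)$ be a formal series algebra with maximal ideal $\m$, and let $\m^k$ consist of the series of valuation $\geq k$. A {\it Drinfeld algebra} structure on $A$ consists of a continuous Poisson bracket $P$ with values in $\m$, a filtered counital Poisson morphism $\Delta:A\to A^{\ho2}$, and $\tp\in\m^{\ho3}$, such that
\begin{equation}\label{axioms}
(\Id\otimes\Delta)\Delta=e^{\ad\tp}(\Delta\otimes\Id)\Delta,\qquad
\tp^{1,2,34}\star\tp^{12,3,4}=\tp^{2,3,4}\star\tp^{1,23,4}\star\tp^{1,2,3}.
\end{equation}
Here $\star$ is the Campbell-Baker-Hausdorff product. The twist ${}^fA$ by $f\in\m^{\ho2}$ has coproduct $e^{\ad f}\Delta$ and associator $f^{2,3}\star f^{1,23}\star\tp\star(-f^{12,3})\star(-f^{1,2})$. Morphisms $(\psi,f)$ are defined as above, $\psi$ being a filtered Poisson morphism. An element $a\in\m^2$ acts by the gauge transformation $(\psi,f)\mapsto(e^{\ad a}\psi,\,a^1\star a^2\star f\star(-a^{12}))$.

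The leading terms of $P$, $\Delta-\Delta^{2,1}$ and $\Alt\tp$ make $\g=\m/\m^2$ a Lie quasi-bialgebra, which we call {\it tangent} to $A$. Twisting $A$ by $f$ twists $\g$ by the degree $2$ part of $\Alt f$ (\cite[Lemma 1.7]{EH2}, whose sign convention we keep). A morphism of Lie quasi-bialgebras will be a pair of $t\in\Lambda^2\g_2$ and of a linear map $\g_1\to{}^t\g_2$ preserving the bracket, $\delta$ and $\varphi$.

\begin{theorem}\label{th:formal}
The tangent functor is an equivalence from Drinfeld algebras, with gauge classes of morphisms, to Lie quasi-bialgebras. Two morphisms are related by at most one gauge transformation. Every Drinfeld algebra is isomorphic to $U'/\hbar U'$ for some admissible $U$.
\end{theorem}

Let $X$ be a Poisson manifold whose bracket vanishes at a point $e$. A time dependent function $h_t$ on $X^n$ ($n\geq2$, $t\in[0,1]$) is {\it normalized} if it vanishes whenever one argument is $e$. Its Taylor series is then the left logarithmic derivative of a path in the pro-unipotent group $(\m^{\ho n},\star)$ starting at $0$. We denote the endpoint by $\Log h$. The time one map of the vector field $V_{h_t}=\{h_t,\cdot\}$ acts on formal functions by $e^{\ad\Log h}$.

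\begin{defi}\label{def}
Let $\KM=\RM$ or $\CM$. An {\em analytic quasi-group} is a germ $(X,e)$ of analytic manifold with a Drinfeld algebra structure on its formal functions, such that $P$ is analytic, $\Delta$ comes from an analytic map $m:X^2\to X$, and $\tp=\Log h$ with $h$ analytic. An {\em analytic twist} is a twist of the form $\Log h$ with $h$ analytic.

A {\em global quasi-group} is a $C^\infty$ Poisson manifold $X$ with a Poisson map $m:X^2\to X$, a unit $e$ for $m$, and a smooth normalized $h_t$ on $X^3$, such that:
\begin{itemize}
\item the Taylor series of $P$ and $m$ at $e$, together with $\Log h$, form a Drinfeld algebra;
\item the time one maps $\Phi_X$ of $h_t$, and $\Phi_X^{12,3,4},\Phi_X^{1,23,4},\Phi_X^{1,2,34}$ of its three pull-backs by $m$, exist and satisfy the identities dual to (\ref{axioms}):
\begin{gather*}
m\circ(\Id\times m)=m\circ(m\times\Id)\circ\Phi_X,\\
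\Phi_X^{12,3,4}\circ\Phi_X^{1,2,34}=(\Phi_X\times\Id)\circ\Phi_X^{1,23,4}\circ(\Id\times\Phi_X).
\end{gather*}
\end{itemize}
\end{defi}

Time dependent Hamiltonians are used because the logarithm of an analytic diffeomorphism may diverge.

\begin{theorem}\label{th:analytic}
Let $\KM=\RM$ or $\CM$.
\begin{description}
\item[1)] Let $\g$ be a finite dimensional Lie quasi-bialgebra with double $\dd$, and let $G\subset D$ be the local Lie groups of $\g\subset\dd$. The germ of $D/G$ carries an analytic quasi-group structure to which $\g$ is tangent.
\item[2)] Two analytic quasi-groups are related by an analytic isomorphism and an analytic twist if and only if their tangent Lie quasi-bialgebras are isomorphic up to twist.
\end{description}
\end{theorem}

Identify $\mathfrak{su}(2)$ with $(\RM^3,\times)$. For $\kappa\in\RM$, let $\g_\kappa$ be this Lie algebra with $\delta=0$ and $\varphi=-\kappa\sum\varepsilon_{ijk}e_i\otimes e_j\otimes e_k$. By Whitehead's lemma, every Lie quasi-bialgebra structure on $\mathfrak{su}(2)$ is a twist of some $\g_\kappa$.

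\begin{theorem}\label{th:global}
Some twist of $\g_\kappa$ is tangent to a global quasi-group if and only if $\kappa\leq0$.
\end{theorem}

No assumption is made here on the topology of $X$, or on the existence of inverses. We do not obtain a criterion of global integrability for arbitrary $\g$.

\sect{Admissible morphisms}

In this section, we prove Theorem \ref{th:quantum} and Corollary \ref{cor}. We denote by $\dif$ the co-Hochschild differential of $S(\g)^{\otimes\bullet}$, so that $\dif a=a^1+a^2-a^{12}$ and $\dif f=f^{2,3}+f^{1,23}-f^{12,3}-f^{1,2}$. It preserves the polynomial degree. Its $n$th cohomology group is concentrated in polynomial degree $n$, and $\Alt$ identifies it with $\Lambda^n\g$. The same holds for the subcomplex $S^{>0}(\g)^{\otimes\bullet}$ (\cite{Dr2}; see also \cite[Section 1]{EH3}).

\subs{a}{Description of $U'$}

Let $U$ be admissible. Symmetrizing products of the elements $s(x)$ of (E1), we identify $U^{\ho n}$ with $S(\g)^{\otimes n}[[\hbar]]$. Modulo $\hbar$, the coproduct becomes that of $S(\g)$. In each $U^{\ho n}$, we set
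$$W_j=\Big\{\sum_{k\geq0}\hbar^ka_k\ \Big|\ \deg a_k\leq k+j\Big\}.$$

\begin{lemma}\label{W}
We have $U'=W_0$, and hence $U'^{\bo n}=W_0$ in $U^{\ho n}$.
\end{lemma}
\dem $U'$ is a closed subalgebra containing $\hbar s(\g)$, so it contains $W_0$. Let $x=\hbar^ka+O(\hbar^{k+1})$ lie in $U'$. Using a tree with $k+1$ leaves, we see that $a$ is killed by the reduced coproduct $S(\g)\to S(\g)^{\otimes k+1}$. So $\deg a\leq k$. We subtract $\hbar^ka\in W_0$ from $x$ and iterate. \findem

For $j\geq0$ we have $W_j=U^{\ho n}\cap\hbar^{-j}W_0$. So (E1) gives $W_iW_j\subset W_{i+j}$, $[W_1,W_1]\subset W_1$ and $\Delta(W_j)\subset W_j$. The admissible elements form the group $\exp L$, where
$$L=W_1\cap\hbar U^{\ho n}=\hbar W_2 .$$
Fix $k\geq1$, and let $\equiv$ denote congruence modulo $W_1+\hbar^{k+1}U^{\ho n}$. Thus $\hbar^kb\equiv0$ means that the reduction $\bar b$ of $b$ modulo $\hbar$ has degree $\leq k+1$. If $l_i\in L$, the Campbell-Baker-Hausdorff formula gives
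\begin{equation}\label{cbh}
\log\big(e^{l_1+\hbar^kb_1}\cdots e^{l_r+\hbar^kb_r}\big)\equiv\hbar^k(b_1+\cdots+b_r).
\end{equation}

\subs{b}{Proof of statements 1), 2), 3) and of Corollary \ref{cor}}

Consider the following properties of a morphism $(\psi,F):U_1\to U_2$:
$$(A_k)\quad\log F\in W_1+\hbar^kU_2^{\ho2},\qquad\qquad(B_k)\quad\psi(s(\g_1))\subset W_1+\hbar^kU_2 .$$
Both hold for $k=1$, since $F=1$ mod $\hbar$ and $\psi$ is a bialgebra morphism modulo $\hbar$. By multiplicativity, $(B_k)$ implies $\psi^{\otimes n}(W_2)\subset W_2+\hbar^kU_2^{\ho n}$, and therefore
\begin{equation}\label{psiL}
\psi^{\otimes n}(L)\equiv0 .
\end{equation}

\begin{lemma}\label{step}
1) If $(A_k)$ and $(B_k)$ hold, then $(A_{k+1})$ and $(B_k)$ hold after a gauge transformation $u=1+O(\hbar^k)$.

2) $(A_{k+1})$ and $(B_k)$ imply $(B_{k+1})$.
\end{lemma}
\dem 1) Write $\log F=l+\hbar^kb$ with $l\in L$. Take the logarithm of $\psi^{\otimes3}(\Phi_1)={}^F\Phi_2$. By (\ref{cbh}) and (\ref{psiL}), $\dif\bar b$ has degree $\leq k+1$. So the part of $\bar b$ of degree $\geq k+2$ is a cocycle. Since $k+2>2$, it equals $-\dif a$ for some $a\in S^{\geq k+2}(\g_2)$. Set $u=\exp(\hbar^ka)$. This adds $\hbar^k\dif a+O(\hbar^{k+1})$ to $\log F$, and it does not change $\psi$ modulo $\hbar^k$.

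2) Let $x\in\g_1$, and write $\psi(s(x))=y+\hbar^kc$ with $y\in W_1$. We have $\Delta s(x)\in s(x)^1+s(x)^2+L$. Therefore
$$\psi^{\otimes2}\Delta s(x)\equiv\hbar^k(c^1+c^2),\qquad\Ad(F)\Delta\psi(s(x))\equiv\hbar^kc^{12}.$$
The left hand sides are equal, so the part of $\bar c$ of degree $\geq k+2$ is primitive. It therefore vanishes. \findem

The product of the successive gauge transformations converges, which proves statement 1). If $F$ is admissible, part 2) of the lemma gives $(B_k)$ for all $k$. Then $\psi(\hbar s(\g_1))\subset U_2'$, which proves statement 2).

Assume that $F$ and $(u\otimes u)F\Delta(u)^{-1}$ are admissible, and that $\log u=l+\hbar^kb$ with $l\in L$. By (\ref{cbh}), the part of $\bar b$ of degree $\geq k+2$ is primitive, hence zero. Induction on $k$ proves statement 3).

Similarly, if $\log R=l+\hbar^kb$, the two hexagon identities and (\ref{cbh}) show that the part of $\bar b$ of degree $\geq k+2$ is primitive in each factor. It lies in $\g\otimes\g$, so it is zero. This proves Corollary \ref{cor}, 2).

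If ${}^FU$ is admissible, apply statement 1) to $(\Id,F):{}^FU\to U$. We get $u$ such that $u^{-1}\cdot(\Id,F)=(\Ad(u^{-1}),F_0)$ is admissible, so $F$ has the announced form. Conversely, for such an $F$, the map $\Ad(u^{-1}):{}^FU\to{}^{F_0}U$ preserves all the structures. Corollary \ref{cor}, 1) now follows from (E2).

\subs{c}{The equivalence}

A {\it QFS algebra} is an augmented $\KM[[\hbar]]$-algebra $A$ with a decreasing algebra filtration and the following two properties. It is commutative modulo $\hbar$. For some vector space $\g$ and linear map $t:\g\to\Ker\epsilon$, symmetrization is a filtered isomorphism $\prod_{k,n\geq 0}\hbar^kS^n(\g)\to A$, where $\hbar^kS^n(\g)$ has degree $k+n$. We define quasi-Hopf structures on $A$, their morphisms and gauge transformations as for Drinfeld algebras. The bracket is now $\hbar^{-1}[\,,\,]$, the ideal $\m$ is replaced by $\Ker\epsilon$, and $\m^2$ by the part of $\Ker\epsilon$ of filtration $\geq2$.

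Identify $A$ with $W_0\subset S(\g)[[\hbar]]$ by multiplying $S^n(\g)$ by $\hbar^n$, and set $A^\vee=S(\g)[[\hbar]]$. The filtration of $A$ is then induced by the $\hbar$-adic one. If $a$ has degree $n$, a filtered linear map sends $\hbar^na$ to a multiple of $\hbar^n$. So filtered linear maps between completed tensor powers of QFS algebras extend uniquely to the tensor powers of the $A^\vee$. This applies to products, coproducts and morphisms. We set $\Phi=e^{\tp/\hbar}$, $F=e^{f/\hbar}$ and $u=e^{a/\hbar}$. Note that $\Phi=1$ mod $\hbar^2$.

Put $s=t/\hbar$. We have $[t(x),t(y)]\in\hbar(A\cap\Ker\epsilon)$, so $[s(x),s(y)]\in\g$ modulo $\hbar$. We also have $\Delta t(x)-t(x)^1-t(x)^2\in(A\cap\Ker\epsilon)^{\bo2}$, so $s(x)$ is primitive modulo $\hbar$. By the Poincar\'e-Birkhoff-Witt theorem, $A^\vee/\hbar A^\vee=U(\g)$, so $A^\vee$ is a QHQUE algebra.

If $T$ has $n$ leaves, then $\delta^{(T)}(A)\subset(A\cap\Ker\epsilon)^{\bo n}\subset\hbar^n(A^\vee)^{\ho n}$. So $A\subset(A^\vee)'$, and the proof of Lemma \ref{W} gives equality. Hence $A^\vee$ is admissible. Conversely, if $U$ is admissible, Lemma \ref{W} shows that $U'$ is a quasi-Hopf QFS algebra and that $(U')^\vee=U$.

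By (E3), our functor is essentially surjective. On each groupoid of morphisms, it is essentially surjective by statements 1) and 2), and fully faithful by statement 3). This ends the proof of Theorem \ref{th:quantum}. \findem

\sect{Classification of Drinfeld algebras}

We now prove Theorem \ref{th:formal}. We choose algebra isomorphisms $A_i\simeq\widehat S(\g_i)$. We write $O(N)$ for terms of valuation $\geq N$, and an index $N$ for the component of degree $N$.

\subs{a}{Existence of morphisms}

Fix a morphism $\g_1\to\g_2$. After twisting $A_2$, we may assume that its twist is $0$. We extend its linear part to an algebra morphism $\psi:A_1\to A_2$, and set
$$\alpha=\psi^{\otimes3}(\tp_1)-\tp_2,\qquad\beta=\psi^{\otimes2}\Delta_1-\Delta_2\psi,\qquad\gamma(a,b)=\psi\{a,b\}-\{\psi a,\psi b\}.$$
Assume that $\alpha$, $\beta(x)$ and $\gamma(x,y)$ are $O(N)$ for all $x,y\in\g_1$. This holds for $N=2$. By the Leibniz rule,
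\begin{equation}\label{val}
\beta(\m^k)=O(N+k-1),\qquad\gamma(\m^k,\m^l)=O(N+k+l-2),
\end{equation}
and likewise in tensor powers. We pass from $N$ to $N+1$ in three steps.

{\it The associator.} If $N=2$, we already have $\alpha=O(3)$. Let $N\geq3$, and apply $\psi^{\otimes4}$ to the pentagon identity of $A_1$. By (\ref{val}), $\tp_2+\alpha$ satisfies the pentagon identity of $A_2$ up to $O(N+1)$. So $\dif\alpha_N=0$. If $N=3$, then $\Alt\alpha_3=0$, because the linear part of $\psi$ preserves $\varphi$. In all cases, $\alpha_N=\dif f$ with $f\in S^{>0}(\g_2)^{\otimes2}$ of degree $N$. We replace $A_2$ by ${}^fA_2$. Then $\alpha=O(N+1)$, and $\beta(x)$ is still $O(N)$.

{\it The coproduct.} By (\ref{val}),
$$\psi^{\otimes3}(\Delta_1\otimes\Id)\Delta_1x=(\Delta_2\otimes\Id)\Delta_2\psi x+\beta(x)^{1,2}+\beta(x)^{12,3}+O(N+1),$$
and there is a similar formula for the other bracketing. On $\m(A_1^{\ho3})$, we have $\psi^{\otimes3}e^{\ad\tp_1}=e^{\ad\tp_2}\psi^{\otimes3}+O(N+1)$. So the first identity of (\ref{axioms}) gives $\dif\beta(x)_N=0$. If $N=2$, then $\Alt\beta(x)_2=0$, because $\delta$ is preserved. Hence $\beta(x)_N=\dif c(x)$ for a linear map $c:\g_1\to S^N(\g_2)$. We replace $\psi(x)$ by $\psi(x)-c(x)$. Then $\beta(x)=O(N+1)$, and $\alpha$ changes by $O(N+2)$.

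{\it The bracket.} Apply $\psi^{\otimes2}$ to $\Delta_1\{x,y\}=\{\Delta_1x,\Delta_1y\}$. We get
$$\Delta_2\psi\{x,y\}=\Delta_2\{\psi x,\psi y\}+\gamma(x,y)^1+\gamma(x,y)^2+O(N+1).$$
So $\gamma(x,y)_N$ is primitive of degree $\geq2$, hence zero.

The successive corrections converge to a morphism lifting the given one.

\subs{b}{Uniqueness of morphisms}

Let $(\psi,f)$ and $(\psi',f')$ have the same tangent morphism. Assume that $f'-f$ and all $\psi'x-\psi x$ are $O(N)$. This holds for $N=2$. Then ${}^{f'}\tp_2-{}^f\tp_2=(\psi'^{\otimes3}-\psi^{\otimes3})(\tp_1)=O(N+2)$, so $\dif(f'-f)_N=0$. If $N=2$, this cocycle is killed by $\Alt$. So it equals $\dif a$ with $a\in S^N(\g_2)$. After gauging $(\psi,f)$ by $a$, we have $f'-f=O(N+1)$, and still $\psi'x-\psi x=O(N)$. Compatibility with the coproducts now shows that $(\psi'x-\psi x)_N$ is primitive, hence zero. In the limit, the two morphisms are gauge equivalent.

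If $a\in\m^2$ fixes $(\psi,f)$, its lowest component is primitive. So $a=0$.

\subs{c}{Objects}

Every Lie quasi-bialgebra $\g$ is the classical limit of a QHQUE algebra $U$ (\cite{EH4}). Twist $U$ into an admissible algebra. Then $U'/\hbar U'$ is a Drinfeld algebra, and its tangent Lie quasi-bialgebra is a twist of $\g$ (\cite[\S1]{EH2}). So the tangent functor is an equivalence. Any Drinfeld algebra with tangent $\g$ is therefore isomorphic to some ${}^f(U'/\hbar U')$. We lift $f$ to $(U'\cap\Ker\epsilon)^{\bo2}$, twist $U$ by $e^{f/\hbar}$, and apply (E2). \findem

\sect{Construction of the quasi-group}

In this section, we prove Theorem \ref{th:analytic}, 1). We make $G\times D/G$ a symplectic groupoid in (a), and study its bisections in (b). In (c), we show that they act simply transitively on certain words in $D$. In (d), the product is given by such a word, and the associator by the bisection relating two of them.

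All manifolds are analytic germs, and all maps between them preserve base points. The constructions also make sense for formal germs. The double $\dd=\g\oplus\g^*$ has an invariant scalar product for which $\g$ and $\g^*$ are isotropic, $\g$ is a subalgebra, and
\begin{equation}\label{double}
\langle[x,y],a\rangle=\langle x\otimes y,\delta(a)\rangle,\qquad\langle[x,y],z\rangle=-\langle x\otimes y\otimes z,\varphi\rangle\qquad(x,y,z\in\g^*,\ a\in\g).
\end{equation}

\subs{a}{The Poisson structure}

Let $\eta=\frac1{12}\langle\theta,[\theta,\theta]\rangle$, where $\theta$ is the left Maurer-Cartan form of $D$. For a germ $M$, let $\widehat D(M)$ be the set of pairs of a map $f:M\to D$ and a $2$-form $\omega$ with $d\omega=-f^*\eta$. As in \cite{Se}, this is a group for
$$(f,\omega)(f',\omega')=\big(ff',\ \omega+\omega'+\tfrac12\langle f^{-1}df,df'f'^{-1}\rangle\big),$$
by the Polyakov-Wiegmann identity $(ff')^*\eta=f^*\eta+f'^*\eta-\frac12d\langle f^{-1}df,df'f'^{-1}\rangle$. A closed $2$-form $\tau$ gives a central element $[\tau]=(1,\tau)$. Since $\g$ is isotropic, the maps $g:M\to G$ form a subgroup, via $g\mapsto(g,0)$.

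A {\it section} is a germ $(X,e)$ with an element $\hs=(\sigma,\beta)\in\widehat D(X)$, such that $\sigma$ induces an isomorphism $X\to D/G$. Sections exist by the Poincar\'e lemma. We fix one; then $G$ acts on $X$ and fixes $e$. Every element of $\widehat D(M)$ is uniquely of the form $\hs(x)g[\tau]$, where $\hs(x)$ is the pull-back of $\hs$ by a map $x:M\to X$. For $M=G\times X$, we define a $G$-valued map $c$ and a closed $2$-form $\Omega$ by
\begin{equation}\label{Omega}
g\,\hs(x)=\hs(gx)\,c(g,x)\,[\Omega(g,x)].
\end{equation}
Then $c(g,e)=g$, the pull-back of $\Omega$ to $G\times\{e\}$ vanishes, and
\begin{equation}\label{cocycle}
c(gg',x)=c(g,g'x)c(g',x),\qquad\Omega(gg',x)=\Omega(g,g'x)+\Omega(g',x).
\end{equation}
At the base point, we have $dc=dg$ and $d(gx)=dx$. So there $\Omega=\frac12\langle dg,d\sigma\rangle-\frac12\langle d\sigma,dg\rangle=\langle dg,d\sigma\rangle$, which is nondegenerate. Thus the action groupoid $G\times X$ is a local symplectic groupoid.

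For $a\in\g$, let $a_X$ be the corresponding vector field on $X$, and let $\vartheta(a)$ be the pull-back of $\iota_a\Omega$ to $\{1\}\times X$. The map $\vartheta$ trivializes $T^*X$. For a function $h$, define $a^h:X\to\g$ by $\vartheta(a^h)=dh$. By the theory of symplectic groupoids (\cite{CDW}), the formula
$$V_h=-(a^h)_X$$
defines a Poisson structure on $X$, and $h\mapsto-a^h$ is a Lie algebra morphism into the sections of the action Lie algebroid. Identify $T_e^*X$ with $\g$ by $\vartheta$. Since $-\langle a',[a,x]\rangle=\langle[a,a'],x\rangle$, the linear part of this Poisson structure is the bracket of $\g$.

\subs{b}{Bisections}

Let $B_n$ be the set of maps $b=(b_1,\dots,b_n):X^n\to G^n$. Set $\bar b(x)=(b_i(x)x_i)_i$ and $b^*\Omega=\sum_i\Omega(b_i(x),x_i)$. Then $B_n$ is a group for $(bb')(x)=b(\bar b'(x))b'(x)$. By (\ref{cocycle}),
\begin{equation}\label{prod}
(bb')^*\Omega=\bar b'^*(b^*\Omega)+b'^*\Omega .
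\end{equation}
We extend $a_X$, $\vartheta$ and $a^h$ to $X^n$ factor by factor. A path $b_t$ has {\it velocity} $a_t:X^n\to\g^n$ if $\dot b_tb_t^{-1}=a_t\circ\bar b_t$ pointwise. Then (\ref{prod}) and Cartan's formula give
\begin{equation}\label{der}
\frac d{dt}\,b_t^*\Omega=\bar b_t^*\,d\vartheta(a_t).
\end{equation}
Setting $x_i=e$ and forgetting $b_i$ defines a group morphism $\epsilon_i:B_n\to B_{n-1}$. We call $b$ {\it normalized} if all $\epsilon_ib$ are $1$, and {\it Lagrangian} if $b^*\Omega=0$.

A normalized Hamiltonian $h_t$ {\it generates} the endpoint $b$ of the path from $1$ with velocity $-a^{h_t}$. This $b$ is normalized and Lagrangian, and $\bar b$ is the time one map of $h_t$. Let $E(f)$ be the formal bisection generated by a time independent $f\in\m^{\ho n}$. Since $h\mapsto-a^h$ is an injective Lie morphism on $\m^{\ho n}$, the map $E$ is injective and
$$E(f\star f')=E(f')E(f).$$
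For the same reason, the bisection generated by $h_t$ has Taylor series $E(\Log h)$.

\begin{lemma}\label{moser}
For each closed $2$-form $\tau$ on $X^n$, there is an element $b=M(\tau)\in B_n$ such that $\bar b^*\tau+b^*\Omega=0$. It depends analytically on parameters, and $M(0)=1$. If the pull-back of $\tau$ to $\{x_i=e\}$ vanishes, then $\epsilon_ib=1$.
\end{lemma}
\dem Choose coordinates on $X$, and let $\alpha$ be the radial primitive of $\tau$. It vanishes at the base point. So do the vector fields $a_X$. Hence the linear equation
$$\vartheta(a_t)+t\,\iota_{(a_t)_X}\tau=-\alpha$$
has a unique solution near the base point for $t\in[0,1]$, and $a_t$ vanishes at that point. Let $b_t$ be the path from $1$ with velocity $a_t$. By (\ref{der}), $t\bar b_t^*\tau+b_t^*\Omega$ is constant, hence zero. Let $b$ be the endpoint of this path.

If $\tau$ pulls back to zero on $\{x_i=e\}$, so does $\alpha$. The field $(a_t)_X$ is tangent to this submanifold. So the pull-back of the equation shows that the components $a_{t,j}$, $j\neq i$, vanish there. \findem

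\begin{lemma}\label{ham}
For $n\geq2$, every normalized Lagrangian $b\in B_n$ is generated by a normalized analytic Hamiltonian.
\end{lemma}
\dem Set $p_t=\exp(t\log b)$ pointwise, and $\tau_t=p_t^*\Omega$. Each $p_t$ is normalized, so $\tau_t$ pulls back to zero on each $\{x_i=e\}$. Also $\tau_0=\tau_1=0$. By (\ref{prod}), $p_tM(\tau_t)$ is a path of normalized Lagrangian elements from $1$ to $b$. By (\ref{der}), its velocity satisfies $\vartheta(a_t)=-dh_t$, where we take $h_t$ to vanish at the base point. The form $dh_t$ pulls back to zero on each $\{x_i=e\}$, so $h_t$ is normalized. \findem

\subs{c}{Words}

\begin{defi}
A {\em word} of length $n$ is a tuple $w=(w_0,\dots,w_n)$ of maps $X^n\to G$ such that
$$w_0\,\hs(x_1)\,w_1\cdots\hs(x_n)\,w_n=\hs(m_w(x))\,[\tau_w]$$
for some map $m_w:X^n\to X$ and closed $2$-form $\tau_w$. It is {\em flat} if $\tau_w=0$.
\end{defi}

The letters $w_0,\dots,w_{n-1}$ are arbitrary, and they determine $w_n$, $m_w$ and $\tau_w$. We use three operations on words.

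The word $\epsilon_iw$ is obtained by setting $x_i=e$ and multiplying $w_{i-1}$ by $w_i$. A word $u$ of length $2$ is {\it unital} if $\epsilon_1u=\epsilon_2u=(1,1)$. Then $e$ is a unit for $m_u$.

The word $w\circ_iw'$ is obtained by setting $x_i=m_{w'}(y)$, replacing $\sigma(x_i)$ by $w'_0\sigma(y_1)w'_1\cdots\sigma(y_k)w'_k$, and multiplying adjacent letters. It is flat if $w$ and $w'$ are. The result of several substitutions does not depend on the order in which they are made.

For $b\in B_n$, the word $w\cdot b$ is obtained by evaluating $w$ at $\bar b(x)$ and using $\sigma(b_ix_i)=b_i\sigma(x_i)c(b_i,x_i)^{-1}$. Thus
\begin{equation}\label{action}
(w\cdot b)_i=c(b_i,x_i)^{-1}\,(w_i\circ\bar b)\,b_{i+1},
\end{equation}
where the first factor is omitted for $i=0$ and the last one for $i=n$. By (\ref{cocycle}), this is a right action. We have $\epsilon_i(w\cdot b)=\epsilon_iw\cdot\epsilon_ib$, and (\ref{Omega}) gives
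\begin{equation}\label{tau}
m_{w\cdot b}=m_w\circ\bar b,\qquad\tau_{w\cdot b}=\bar b^*\tau_w+b^*\Omega .
\end{equation}
It follows from (\ref{action}) and (\ref{tau}) that for $w'$ of length $k$ and $b\in B_k$,
\begin{equation}\label{inner}
w\circ_i(w'\cdot b)=(w\circ_iw')\cdot b^{i,\dots,i+k-1},
\end{equation}
where the superscripts indicate the variables on which $b$ acts.

\begin{lemma}\label{torsor}
Let $w$ be a word of length $n$. For $y\in X^n$ and $z_0,\dots,z_{n-1}\in G$, the equations
$$c(g_i,y_i)^{-1}\,w_i(g_1y_1,\dots,g_ny_n)\,g_{i+1}=z_i\qquad(0\leq i<n),$$
with the same convention for $i=0$, have a unique solution $g\in G^n$, which is analytic in $(y,z)$. Hence $B_n$ acts simply transitively on words of length $n$.
\end{lemma}
\dem For $y=(e,\dots,e)$, the equations read $g_1=z_0$ and $g_i^{-1}g_{i+1}=z_i$. The implicit function theorem applies. \findem

\begin{proposition}\label{lift}
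Let $u$ be a flat word of length $2$. Then $m=m_u$ is a Poisson map. There are group morphisms $\Delta_i:B_n\to B_{n+1}$ such that
\begin{equation}\label{outer}
(w\cdot b)\circ_iu=(w\circ_iu)\cdot\Delta_i(b).
\end{equation}
If $h_t$ generates $b$, then its pull-back by $m$ in the $i$th variable generates $\Delta_i(b)$.
\end{proposition}
\dem For $g\in G$ and $y\in X^2$, let $\lambda(g,y)=(g_1,g_2)$ be given by Lemma \ref{torsor} for the word $u$, with $z_0=gu_0(y)$ and $z_1=u_1(y)$. Set $y'=(g_1y_1,g_2y_2)$. By uniqueness and (\ref{cocycle}),
\begin{equation}\label{lambda}
\lambda(g'g,y)=\lambda(g',y')\lambda(g,y).
\end{equation}
Evaluate $u$ at $y'$, and use (\ref{Omega}) and flatness. With $z_2=c(g_2,y_2)^{-1}u_2(y')$, we get
$$\hs(m(y'))\,[\Omega(g_1,y_1)+\Omega(g_2,y_2)]=g\,\hs(m(y))\,u_2(y)^{-1}z_2 .$$
Comparing with (\ref{Omega}), we find
\begin{equation}\label{moment}
m(y')=g\,m(y),\qquad z_2=u_2(y)c(g,m(y))^{-1},\qquad\Omega(g_1,y_1)+\Omega(g_2,y_2)=\Omega(g,m(y)).
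\end{equation}
Let $\dot\lambda(a)$ be the derivative of $\lambda$ at $g=1$ in the direction $a\in\g$. Contracting the last identity with $a$, we get $\vartheta(\dot\lambda(a))=m^*\vartheta(a)$. So for any function $h$ on $X$,
\begin{equation}\label{pull}
a^{h\circ m}=\dot\lambda(a^h\circ m).
\end{equation}
By the first identity of (\ref{moment}), $V_{h\circ m}$ is then $m$-related to $V_h$. So $m$ is Poisson.

Define $\Delta_i(b)$ by evaluating $b$ at $(\dots,x_{i-1},m(y),x_{i+1},\dots)$, and replacing its $i$th component $g$ by $\lambda(g,y)$. This is a group morphism by (\ref{lambda}) and (\ref{moment}). The two sides of (\ref{outer}) agree letter by letter, in view of the values of $z_0,z_1,z_2$. The last assertion follows from (\ref{pull}). \findem

\subs{d}{The product and the associator}

\begin{proposition}\label{main}
Let $\hs$ be a section.
\begin{description}
\item[1)] Flat unital words exist.
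\item[2)] Let $u$ be one, and define $b\in B_3$ by $u\circ_2u=(u\circ_1u)\cdot b$. Then $b$ is generated by a normalized Hamiltonian $h$, and $Q(\hs,u)=(X,P,m_u,\Log h)$ is an analytic quasi-group.
\item[3)] For $f\in\m^{\ho2}$, the formal word $u\cdot E(f)$ is flat and unital, and $Q(\hs,u\cdot E(f))$ is the twist of $Q(\hs,u)$ by $f$. Any two analytic flat unital words are related in this way by an analytic twist.
\end{description}
\end{proposition}
\dem 1) The word $w$ with $w_0=w_1=1$ is unital, so $\tau_w$ pulls back to zero on both axes. By Lemma \ref{moser} and (\ref{tau}), $u=w\cdot M(\tau_w)$ is flat and unital.

2) The words $u\circ_1u$ and $u\circ_2u$ are flat, so $b$ is Lagrangian by (\ref{tau}). Each $\epsilon_i$ sends both words to $u$, so $b$ is normalized by Lemma \ref{torsor}. Lemma \ref{ham} provides $h$; set $\tp=\Log h$. By (\ref{tau}), $m\circ(\Id\times m)=m\circ(m\times\Id)\circ\bar b$. This is the first identity of (\ref{axioms}).

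Each bracketing of four variables defines a word by substitutions of $u$. Denote this word by the bracketing itself. By (\ref{inner}) and (\ref{outer}),
\begin{align*}
1(2(34))&=(12)(34)\cdot\Delta_3(b)=((12)3)4\cdot\Delta_1(b)\,\Delta_3(b),\\
1(2(34))&=1((23)4)\cdot b^{2,3,4}=(1(23))4\cdot\Delta_2(b)\,b^{2,3,4}=((12)3)4\cdot b^{1,2,3}\,\Delta_2(b)\,b^{2,3,4}.
\end{align*}
The action of $B_4$ is free, so $\Delta_1(b)\Delta_3(b)=b^{1,2,3}\Delta_2(b)b^{2,3,4}$. By Proposition \ref{lift}, $\Delta_1(b)=E(\tp^{12,3,4})$, and so on. Since $E$ is an injective antimorphism, we obtain the second identity of (\ref{axioms}).

3) The bisection $p=E(f)$ is normalized and Lagrangian, so $u'=u\cdot p$ is flat and unital. We have
$$u'\circ_1u'=(u\circ_1u)\cdot\Delta_1(p)\,p^{1,2},\qquad u'\circ_2u'=(u\circ_2u)\cdot\Delta_2(p)\,p^{2,3}.$$
So $m$ is replaced by $m\circ\bar p$, and $b$ by $(\Delta_1(p)p^{1,2})^{-1}b\,\Delta_2(p)p^{2,3}=E({}^f\tp)$. Conversely, the element of $B_2$ relating two flat unital words is normalized and Lagrangian, and Lemma \ref{ham} applies. \findem

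Write $xy$ for $m(x,y)$. We compare the letters of $u\circ_2u$ and $(u\circ_1u)\cdot b$ when one variable is $e$. Since $b$ is normalized, this gives
\begin{equation}\label{faces}
\begin{aligned}
u_0(e,yz)&=u_0(y,z)\,u_0(e,y)\,b_1(e,y,z),\\
u_1(x,z)\,u_0(e,z)&=u_1(x,e)\,b_2(x,e,z),\\
u_1(y,e)&=u_2(x,y)\,u_1(xy,e)\,b_3(x,y,e).
\end{aligned}
\end{equation}

\noindent{\sc End of proof of Theorem \ref{th:analytic}, 1).~}
Take $X=(\g^*,0)$ and $\sigma=\exp$, and let $\beta$ be the radial primitive of $-\sigma^*\eta$. We give $x$ and $dx$ degree $1$. The lowest term of $\beta$ is $\beta_3(x)=-\frac1{12}\langle x,[dx,dx]\rangle$. Write $[x,y]=[x,y]_*+[x,y]_\g$ according to $\dd=\g^*\oplus\g$. For the word $w$ with $w_0=w_1=1$, we have up to degree $2$
$$m_w=x+y+\tfrac12[x,y]_*,\qquad\log w_2=-\tfrac12[x,y]_\g .$$
As $\g^*$ is isotropic, $\tau_w$ starts in degree $3$, with
\begin{multline*}
\beta_3(x)+\beta_3(y)-\beta_3(x+y)-\tfrac14\langle[x,dx],dy\rangle+\tfrac14\langle dx,[y,dy]\rangle-\tfrac14\langle dx+dy,d[x,y]_\g\rangle\\
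=\tfrac16\langle x,[dx,dy]\rangle+\tfrac13\langle x,[dy,dy]\rangle-\tfrac16\langle y,[dx,dx]\rangle-\tfrac13\langle y,[dx,dy]\rangle .
\end{multline*}
The radial primitive of this form is $\frac16\langle[x,y],dx+2dy\rangle$. So $\log M(\tau_w)$ starts with $(-\frac16[x,y]_\g,-\frac13[x,y]_\g)$.

For $u=w\cdot M(\tau_w)$, we therefore have $m_u=m_w$ and $\log u_0=-\frac16[x,y]_\g$ up to degree $2$. By (\ref{faces}), $\log b_1(e,y,z)$ starts with $\frac16[y,z]_\g$. Since $\log b$ starts with $-a^{\tp}$, the degree $3$ part of $\tp$ is $-\frac16\langle x,[y,z]\rangle$. By (\ref{double}), the tangent Lie quasi-bialgebra is $(\g,\delta,\varphi)$. \findem

\sect{Classification of analytic quasi-groups}

We prove Theorem \ref{th:analytic}, 2). We show in (a) that the construction of Section 4 does not depend on choices, and in (b) that it yields all analytic quasi-groups.

\subs{a}{Change of section}

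\begin{lemma}\label{change}
Let $k,l:X\to G$ and $\hs'=k\,\hs\,l$. To a word $w$ for $\hs$, associate the word $w'$ for $\hs'$ given by
$$w'_0=k(m_w)\,w_0\,k(x_1)^{-1},\qquad w'_i=l(x_i)^{-1}w_i\,k(x_{i+1})^{-1},\qquad w'_n=l(x_n)^{-1}w_n\,l(m_w).$$
If $u$ is flat and unital, so is $u'$, and $Q(\hs',u')=Q(\hs,u)$.
\end{lemma}
\dem Set $j(g,x)=(k(gx)gk(x)^{-1},x)$. Applying (\ref{Omega}) to both sections, we see that $j$ is an isomorphism between the two groupoids over $\Id_X$, that $j^*\Omega'=\Omega$, and that $c'(j(g,x))=l(gx)^{-1}c(g,x)l(x)$. So the Poisson structures agree, and $j$ matches the bisections generated by a given Hamiltonian. The map $w\mapsto w'$ preserves $m_w$ and $\tau_w$, and commutes with the $\epsilon_i$ and $\circ_i$. By (\ref{action}), $(w\cdot b)'=w'\cdot j(b)$. \findem

\begin{proposition}\label{indep}
For a fixed pair $(\dd,\g)$, any two analytic quasi-groups $Q(\hs,u)$ and $Q(\hs',u')$ are related by an analytic isomorphism and an analytic twist.
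\end{proposition}
\dem Identify both germs with $D/G$. Then $\hs'=\hs\,l\,[\tau]$ for some $l$ and $\tau$. Let $b=M(-\tau)\in B_1$, so that $b^*\Omega=\bar b^*\tau$. By (\ref{Omega}),
$$\hs'(\bar b(x))=b(x)\,\hs(x)\,c(b(x),x)^{-1}\,l(\bar b(x)).$$
Using the isomorphism $\bar b$ and Lemma \ref{change}, we may assume that $\hs'=\hs$. We conclude by Proposition \ref{main}, 3). \findem

\subs{b}{Convergence}

\begin{proposition}\label{conv}
Let $(X,P,m,\Log h)$ be an analytic quasi-group whose tangent Lie quasi-bialgebra is isomorphic to a twist of $\g$. Then it equals $Q(\hs,u)$ for an analytic section $\hs$ of the pair $(\dd,\g)$ and an analytic word $u$.
\end{proposition}
\dem By Theorem \ref{th:formal}, our quasi-group is formally isomorphic to a twist of the one constructed in Section 4. By Proposition \ref{main}, 3), it equals $Q(\hs,u)$ for a {\it formal} section $\hs=(\sigma,\beta)$ on $X$ and a {\it formal} word $u$. Apply Lemma \ref{change} with $k=u_0(e,\cdot)^{-1}$ and $l=u_2(\cdot,e)^{-1}$. Since $u$ is unital, we may then assume that $u_i(x,e)=u_i(e,y)=1$ for $i=0,1,2$. We claim that $u$, $\sigma$ and $\beta$ now converge.

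Formulas (\ref{faces}) become
$$u_0(y,z)=b_1(e,y,z)^{-1},\qquad u_1(x,z)=b_2(x,e,z),\qquad u_2(x,y)=b_3(x,y,e)^{-1},$$
where $b$ is the formal bisection generated by $h_t$. The flow of $h_t$ fixes $(e,y,z)$. So $b_1(e,y,z)$ is the value at $t=1$ of the solution of
$$\dot g\,g^{-1}=-(d_xh_t)(e,y,z)\in T_e^*X\simeq\g,\qquad g(0)=1.$$
This equation is analytic, so $u_0$ converges. The same argument applies to $u_1$ and $u_2$.

Choose analytic coordinates $y_i$, and set $v_i(x)=\partial_{y_i}m(x,y)|_{y=e}$. These vector fields form an analytic frame. Differentiating $\sigma(m(x,y))=u_0\sigma(x)u_1\sigma(y)u_2$ at $y=e$, we get
$$v_i\sigma=(\partial_{y_i}u_0)\,\sigma+\sigma\,\big(\partial_{y_i}u_1+\partial_{y_i}\sigma(e)+\partial_{y_i}u_2\big).$$
So $d\sigma(x)$ is an analytic function of $(x,\sigma(x))$. Therefore $t\mapsto\sigma(tx)$ solves an analytic differential equation with parameter $x$, and $\sigma$ converges.

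Finally, flatness of $u$ expresses $m^*\beta-\beta(x)-\beta(y)$ through $u$, $\sigma$ and their differentials. So this form is analytic. Its value at $(x,e)$ on the vectors $(\xi,0)$ and $(0,\partial_{y_i})$ is $\beta_x(\xi,v_i)$. Hence $\beta$ converges. \findem

Propositions \ref{indep} and \ref{conv} give the ``if'' part of Theorem \ref{th:analytic}, 2). The converse follows by passing to tangent Lie quasi-bialgebras. \findem

\sect{Global quasi-groups}

In this section, we prove Theorem \ref{th:global}. If $\kappa=0$, we take the additive group $\g^*$ and $h=0$. If $\kappa<0$, the double is $\mathfrak{sl}_2(\CM)$, and the Iwasawa decomposition provides an isotropic subalgebra complementary to $\g$. So $\g_\kappa$ is a twist of a Lie bialgebra, and we take its dual Poisson-Lie group (\cite{LW}) with $h=0$.

Now let $\kappa>0$, and assume that $X$ is a global quasi-group to which a twist of $\g_\kappa$ is tangent. We derive three differential equations on $X$ in (a). In (b), we show that the spherical leaves around $e$ fill a ball of finite radius. In (c), the product forces this ball to be relatively compact, and in (d) we find a further spherical leaf on its boundary.

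We use Conn's theorem (\cite{Co}): near a zero where its linear part is $\mathfrak{su}(2)$, a smooth Poisson structure is isomorphic to the linear one. In $\mathfrak{su}(2)^*=\RM^3$, the sphere of radius $s$ has symplectic area $4\pi s$. Repeated indices are summed.

\subs{a}{The structure equations}

Let $A$ be the Drinfeld algebra of $X$. Taylor expansion along $X\times\{e\}$ turns $m$ into a Poisson morphism $\Delta_X:C^\infty(X)\to C^\infty(X)\ho A$. Expanding $h_t$ along $X\times\{e\}^2$, we get a path in the pro-nilpotent Lie algebra $C^\infty(X)\ho\m^{\ho2}$. So $\Phi_X$ acts on $C^\infty(X)\ho A^{\ho2}$ by $e^{\ad\chi}$, for an element $\chi$ of this Lie algebra. Definition \ref{def} gives
\begin{gather}
(\Id\otimes\Delta)\Delta_X=e^{\ad\chi}(\Delta_X\otimes\Id)\Delta_X,\label{c1}\\
\chi^{1,2,34}\star\chi^{12,3,4}-\tp^{2,3,4}\star\chi^{1,23,4}\star\chi^{1,2,3}\quad\hbox{is Poisson central in }C^\infty(X)\ho A^{\ho3}.\label{c2}
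\end{gather}
These properties persist if we twist $A$ by $f$ and replace $\chi$ by $f^{2,3}\star\chi$. Now $\g_\kappa$ has a lift with linear Poisson bracket and primitive generators (\cite[Theorem 1.8]{EH2}, \cite[Proposition 1.1]{EH3}). By Theorem \ref{th:formal}, we may therefore assume that $A=\RM[[y_1,y_2,y_3]]$, that $\{y_i,y_j\}=\varepsilon_{ijk}y_k$, that the $y_i$ are primitive, and that the tangent Lie quasi-bialgebra is $\g_\kappa$.

Call $y,z,w$ the variables of the successive copies of $A$, and write
$$\Delta_XF=F+y_i\,v_i(F)+\cdots,\qquad\chi=\rho_{ij}\,y_iz_j+\cdots,\qquad r_l=\varepsilon_{ijl}\rho_{ij}.$$
The $v_i$ are smooth vector fields on $X$ which form a basis at $e$, and $r:X\to\RM^3$ is smooth. We set $\nabla=(v_1,v_2,v_3)$, and use the notation of vector calculus.

\begin{lemma}
For all functions $F,F'$ on $X$, we have
\begin{gather}
\nabla\{F,F'\}=\{\nabla F,F'\}+\{F,\nabla F'\}+\nabla F\times\nabla F',\label{s1}\\
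\nabla\times\nabla F+\{r,F\}+r\times\nabla F=0,\label{s2}\\
\nabla\cdot r+|r|^2=-\kappa.\label{s3}
\end{gather}
\end{lemma}
\dem Equation (\ref{s1}) is the part linear in $y$ of $\Delta_X\{F,F'\}=\{\Delta_XF,\Delta_XF'\}$.

Apply (\ref{c1}) to $F$. On the left, the coefficient of $y_iz_j$ is symmetric in $i,j$. On the right, it is
$$v_iv_jF+\{\rho_{ij},F\}+(\varepsilon_{aki}\rho_{aj}+\varepsilon_{akj}\rho_{ia})\,v_kF .$$
Contracting with $\varepsilon_{ijl}$, we get $(\nabla\times\nabla F)_l+\{r_l,F\}+(\rho_{kl}-\rho_{lk})v_kF=0$. This is (\ref{s2}).

A central element has no term linear in $y$, since $\g$ has trivial center. So the coefficient of $y_iz_jw_k$ in (\ref{c2}) vanishes. Contract it with $\varepsilon_{ijk}$. The cubic terms of $\chi$ are symmetric in two indices and do not contribute. The term $\chi^{12,3,4}$ contributes $\nabla\cdot r$, and $-\tp^{2,3,4}$ contributes $\kappa$. The brackets contribute the contraction of the tensor
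$$[\rho^{1,2},\rho^{2,3}]+\tfrac12[\rho^{1,3},\rho^{2,3}]+\tfrac12[\rho^{1,2},\rho^{1,3}].$$
This tensor has the same antisymmetrization as $\frac12[a^{1,2},a^{1,3}]$, where $a_{ij}=\rho_{ij}-\rho_{ji}=\varepsilon_{ijl}r_l$. Its contraction is thus $\frac12((\tr a)^2-\tr a^2)=|r|^2$. This proves (\ref{s3}). \findem

\subs{b}{The spherical leaves}

Where $P\neq0$, the leaves are locally the level sets of a submersion $c$. By (\ref{s1}),
\begin{equation}\label{Fn}
\{F,\nabla c\}=\nabla c\times\nabla F .
\end{equation}
So $|\nabla c|$ is constant along the leaves. The conditions $P\neq0$, $\nabla c\neq0$ therefore define an open union of leaves $X^\circ$. On $X^\circ$, the unit vector $n=\nabla c/|\nabla c|$ and the vector field $N=n_iv_i$ are defined up to sign. Since $Nc=|\nabla c|$, the local flow of $N$ preserves the foliation.

By Reeb's local stability theorem, the leaves in $X^\circ$ which are $2$-spheres fill an open set. By Conn's theorem, this set contains a punctured neighbourhood of $e$. Let $Y$ be the connected component containing it. Then $Y$ is a sphere bundle over an open interval, one end of which corresponds to $e$. We orient $N$ away from this end, and parametrize the interval by a function $s$ with $Ns=1$. In Conn's coordinates, $\big|\nabla|x|\big|$ is bounded below near $e$. So we may assume that $s\to0$ at $e$. We obtain a proper map $s:Y\to(0,R)$, with $R\leq\infty$, whose fibres $L_s$ are the leaves. Moreover $n=\nabla s$.

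\begin{lemma}\label{area}
The leaf $L_s$ has area $4\pi s$.
\end{lemma}
\dem By (\ref{s1}) and (\ref{Fn}),
$$N\{F,F'\}-\{NF,F'\}-\{F,NF'\}=-n\cdot(\nabla F\times\nabla F')=-n\cdot(\{F,n\}\times\{F',n\}).$$
So the derivative along $N$ of the symplectic form of the leaves is the pull-back by $n$ of the area form of the unit sphere. Hence the derivative of the area is $4\pi$ times the degree of $n:L_s\to S^2$. This degree is constant, and it is $\pm1$ because the $v_i$ form a basis at $e$. The area is positive and tends to $0$ with $s$, which gives the result. \findem

\begin{proposition}\label{riccati}
We have $R\leq\pi/\sqrt\kappa$.
\end{proposition}
\dem We derive a Riccati inequality, as in the proof of Myers' theorem. Set $p=r\cdot n$, $q=r-pn$ and $H_{ij}=v_in_j$. Since $|n|=1$, we have $H_{ij}n_j=0$. Equation (\ref{s2}) for $F=s$ gives $H_{ij}-H_{ji}=r_jn_i-r_in_j$. So $Nn=q$, and $H$ is symmetric on $n^\perp$. Therefore
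$$\tr H^2\geq\tfrac12(\tr H)^2=\tfrac12(\nabla\cdot n)^2 .$$
Equation (\ref{s2}) also reads $[v_i,v_j]F=-\varepsilon_{ijl}\{r_l,F\}-r_iv_jF+r_jv_iF$. By (\ref{Fn}), $\{r_l,n\}=n\times\nabla r_l$. Hence
\begin{align*}
n_i[v_i,v_j]n_j&=\nabla\cdot r-n\cdot Nr-p\,\nabla\cdot n+|q|^2=\nabla\cdot r-Np-p\,\nabla\cdot n+2|q|^2,\\
n_iv_jv_in_j&=\nabla\cdot q-\tr H^2=\nabla\cdot r-Np-p\,\nabla\cdot n-\tr H^2 .
\end{align*}
The left hand sides add up to $N(\nabla\cdot n)$. Set $\zeta=p+\frac12\nabla\cdot n$. Using (\ref{s3}), we obtain
$$N\zeta=\nabla\cdot r+|q|^2-p\,\nabla\cdot n-\tfrac12\tr H^2=-\kappa-p^2-p\,\nabla\cdot n-\tfrac12\tr H^2\leq-\kappa-\zeta^2 .$$
So $\arctan(\zeta/\sqrt\kappa)$ decreases with speed at least $\sqrt\kappa$ along the trajectories of $N$. Since $s$ is proper, they are defined on all of $(0,R)$. \findem

\subs{c}{Relative compactness}

\begin{proposition}\label{compact}
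The open set $Z=Y\cup\{e\}$ is relatively compact in $X$.
\end{proposition}
\dem For $a<R$, let $Z_a=\{s\leq a\}\subset Z$ and $K_a=m(Z_a\times Z_a)$. The set $K_a$ is compact, connected, and contains $e$. It is a union of leaves, because $m$ is Poisson and $Z_a\times Z_a$ is a compact union of leaves. If some $K_a$ is not contained in $Z$, it meets the boundary $L_t$ of every $Z_t$. It then contains $Z$, and we are done.

Assume now that $m(Z\times Z)\subset Z$. Trivialize the sphere bundle $Y$ so as to extend Conn's chart. Lemma \ref{area} and Moser's theorem with parameters then identify $Z$ with the ball of radius $R$ in $\mathfrak{su}(2)^*$, as a Poisson manifold. The leaves of $Z\times Z$ are compact, so $m$ is the moment map of an action of $SU(2)$ on $Z\times Z$.

Identify $L_a\times L_a$ with $S^2\times S^2$ by dilation. Since $m(x,y)=x+y+\cdots$, we get a smooth family of actions on $S^2\times S^2$, indexed by $a\in[0,R)$, which is the diagonal action for $a=0$. Average $\partial/\partial a$ over $SU(2)$. The flow of this average carries the diagonal to an orbit $\Sigma_a\subset L_a\times L_a$, which is a sphere homologous to the diagonal. So $\Sigma_a$ has symplectic area $8\pi a$.

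On an orbit, the symplectic form is the pull-back by the moment map of the form of the coadjoint orbit. An equivariant map from $SU(2)/U(1)$ to a coadjoint orbit is constant or bijective. So $m(\Sigma_a)$ is the sphere of radius $2a$. Since $R$ is finite, we can take $a>R/2$. This contradicts $m(Z\times Z)\subset Z$. \findem

\subs{d}{End of proof of Theorem \ref{th:global}}

Let $\gamma:(0,R)\to Y$ be a trajectory of $N$, parametrized by $s$. Its velocity $n_iv_i$ is bounded by Proposition \ref{compact}, and $R$ is finite. So $\gamma$ has a limit $x_\infty\notin Z$ as $s\to R$.

We claim that $x_\infty\in X^\circ$. Choose coordinates $x_j$ near $x_\infty$, and let $C$ be the $3\times6$ matrix whose columns are the $v_j$ and the $V_{x_j}$. By (\ref{s1}) and (\ref{s2}), the bracket of $v_i$ with a column is a combination of the columns with smooth coefficients. So along $\gamma$ we have $\dot C=A_1C+CA_2$, with bounded matrices $A_1,A_2$. Hence $C(s)=T_1(s)C(s_0)T_2(s)$, where $T_1$ and $T_2$ have invertible limits. Thus $C$ has rank $3$ at $x_\infty$, as it has on $Y$.

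Suppose that $P(x_\infty)=0$. Then the $v_i$ form a basis at $x_\infty$, and (\ref{s1}) shows that the linear part of $P$ there is $\mathfrak{su}(2)$. By Conn's theorem, the area of the leaf through $\gamma(s)$ tends to $0$ as $s\to R$. This contradicts Lemma \ref{area}. So $P(x_\infty)\neq0$, and some $v_i$ is transverse to the leaf. This proves the claim.

Pass to the double cover of $X^\circ$ on which $N$ is a vector field, and lift $Y$ to it. By the claim, all trajectories starting from a leaf $L_{s_0}$ exist up to time $R-s_0$, included. The flow preserves the foliation, so at that time it maps the sphere $L_{s_0}$ onto a leaf. The projection of this leaf is a leaf $L\subset X^\circ$ covered by a sphere. Being symplectic, $L$ is orientable, so it is a sphere.

As $L$ lies in the closure of $Y$, the definition of $Y$ gives $L\subset Y$. But $L$ consists of limit points $x_\infty$, which are not in $Y$. This contradiction proves Theorem \ref{th:global}. \findem

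\end{document}
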